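\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\bt}{\bar\theta}
\newcommand{\dTV}{d_{TV}}
\newcommand{\erf}{\operatorname{erf}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Time reversal of ancestral lineages under logistic competition: sharp rate and the $K^2$ time horizon}
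\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an individual-based model with logistic competition, non-local mutations and a moving environment. Henry, M\'el\'eard and Tran proved that, near stationarity and on a fixed time interval, the lineage of a sampled individual converges backward in time to a homogeneous Markov process as the carrying capacity $K$ grows. We determine how far back this description holds. Start from any macroscopic population, sample at any later time conditionally on survival, and discard an initial period of order $\log K$. The total variation distance between the last $t$ time units of the lineage and the limiting process is then at most $C\sqrt{1+t}/K$. When $t\to\infty$, it is equivalent to $\erf(\sigma\sqrt t/(2\sqrt2K))$, for an explicit constant $\sigma$ which never vanishes. The approximation is therefore valid if and only if $t=o(K^2)$. This is far beyond the time scale $K$, on which we show that the genealogy of a sample converges to Kingman's coalescent.
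\end{abstract}

\noindent Keywords: individual-based models, competition, ancestral lineage, spinal process, time reversal, total variation, correlation functions, Kingman's coalescent.

\medskip
\noindent\emph{MSC 2020 subject classification:} 92D25, 92D15, 60J80, 60J90, 60K35.

\section{Introduction}

We ask how far into the past the ancestry of an individual can be read from the deterministic limit of its population. The model is the one of Henry, M\'el\'eard and Tran \cite{HMT}. Each individual carries a trait $x\in\R$. It produces a copy of itself at rate $b(x)$ and dies at rate $d(x)+N^K_t/K$, where $N^K_t$ is the current population size and $K$ is a large integer. During their lives, individuals change trait independently, following the Markov process $X$ with generator
\[
L\varphi(x)=\rho\varphi'(x)+\gamma\int_\R(\varphi(y)-\varphi(x))\,m(x,y)\,dy .
\]
The drift $\rho$ models the environment, and the jumps, of rate $\gamma>0$, are mutations. Let $V^K_t$ be the set of individuals alive at time $t$. For $i\in V_t^K$ and $s\le t$, let $X^i_s$ be the trait of the ancestor of $i$ at time $s$. With $h=b-d$, the measure $Z^K_t=K^{-1}\sum_{i\in V^K_t}\delta_{X^i_t}$ approximates for large $K$ the solution of
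\begin{equation}\label{eq:pde}
\partial_t\xi_t=L^*\xi_t+\big(h-\xi_t(\R)\big)\xi_t .
\end{equation}
We work in the regime where \eqref{eq:pde} has a non-trivial stationary density $F$, whose mass is denoted by $\lambda$.

Let $Y^K$ be the lineage of an individual drawn uniformly from $V^K_T$. The main theorem of \cite{HMT}, which follows the Brownian case treated in \cite{CHMT}, assumes that $T$ is fixed and that $Z^K_0\to F$. It states that the time reversal of $Y^K$ converges in law to the homogeneous Markov process $Y^R$ with initial law $F/\lambda$ and semigroup
\begin{equation}\label{eq:PR}
P^R_t\varphi=\hP^*_t(F\varphi)/F,
\end{equation}
where $\hP^*_t$ is the semigroup generated by $L^*+h-\lambda$. This process also appears in the deterministic approach of \cite{FGP}. Deangeli Bravo \cite{DB} has removed the stationarity assumption, in a model that includes horizontal transfer. Kubasch \cite{Kub} bounds the error made by sampling in the large population limit, for general density-dependent interactions. These results concern a fixed time interval. For particle approximations of Feynman--Kac measures with a fixed number $K$ of particles, the bounds known to us on the bias of an ancestral line are of order $T/K$, see \cite{DM,AD}.

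One could expect the approximation to fail after a time of order $K$. By then a few ancestors account for the whole population, and their families cannot be treated as independent. Our main result, of which Theorem \ref{thm:main} is the complete version, shows that it lasts much longer.

\begin{thm}\label{thm:intro}
Assume (A) below, and that the initial conditions $Z^K_0$ are deterministic and converge to a non-zero finite measure. There are constants $a,C,\sigma>0$ with the following property. Let $t=t_K\geq 0$ and $T=T_K\ge t+a^{-1}\log K$ be arbitrary. Conditionally on $N^K_T>0$, the total variation distance $\mathsf d_K$ between the laws of $(Y^K_{(T-s)-})_{s\le t}$ and $(Y^R_s)_{s\le t}$ satisfies
\[
\mathsf d_K\le C\,\frac{\sqrt{1+t}}{K},\qquad\text{and}\qquad \mathsf d_K\sim\erf\Big(\frac{\sigma\sqrt t}{2\sqrt2\,K}\Big)\quad\text{if }t\to\infty .
\]
In particular, $\mathsf d_K\to0$ if and only if $t=o(K^2)$, and $\mathsf d_K\to1$ if and only if $t/K^2\to\infty$.
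\end{thm}

There is no upper bound on $T$, which may exceed the typical extinction time. The same estimates hold for the entire lineage, initial period included, if $Y^R$ is replaced by the Feynman--Kac path measure started from $Z^K_0$. Both come from an explicit first order correction (Proposition \ref{prop:tilt}). If $\phi$ denotes the reproductive value, the finite population acts on the lineage as an additional killing rate $2b\phi/(\lambda K)$. Once centred, this rate accumulates only at speed $\sqrt t/K$. The effect is akin to Gillespie's selection against variance in offspring number \cite{Gil}.

The same computation gives the genealogy of a sample. On the time scale $K$, it converges to Kingman's coalescent with pair coalescence rate $2\lambda^{-2}\int b\phi^2F$ (Theorem \ref{thm:kingman}). For density-dependent populations without traits, Kingman's limit is proved in \cite{AFS}. Related effective population sizes are obtained through forward-in-time limits in \cite{FSTT,Tough}. The corresponding question is raised in \cite{BSR} for a model with non-local competition, which we do not cover.

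Rather than freezing the competition term as in \cite{CHMT,HMT,DB}, we use an exact spinal decomposition, in the manner of \cite{Ban,Med,AFS} and of the many-to-few formula of \cite{HR}. We describe the rest of the population by centred correlation measures, which are analogues of the $v$-functions of \cite{DMP}. The main step is to close their hierarchy at order four, conditionally on the path of the spine and uniformly in time.

Section \ref{sec:model} contains the assumptions and the preliminary estimates, some of which are proved in the appendices. Section \ref{sec:spine} studies the population seen from its spines. The theorems are proved in Section \ref{sec:return}.

\medskip
\noindent\textbf{Notations:} We write $\mu(f)=\int f\,d\mu$ and identify densities with measures. The symbol $\|\cdot\|$ is the supremum norm of a function or the total variation norm of a signed measure, and $\dTV(P,Q)=\frac12\|P-Q\|$. Test functions are bounded and measurable. We set $\erf(x)=\frac2{\sqrt\pi}\int_0^xe^{-y^2}dy$. The superscript $K$ is usually dropped, and $\theta_t=N_t/K$. The constant $a>0$ depends only on the model and is decreased finitely many times. The constants $C$, and those implicit in $O(\cdot)$, may also depend on the fixed parameters $\alpha,\tau,n,k$ below, but not on $K$, on time, or on the initial condition. Throughout, $K$ is large enough in terms of these parameters.

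\section{Model and settings}\label{sec:model}

\subsection{Hypotheses and eigenelements}

\noindent\textbf{Assumptions (A)}
\begin{itemize}
\item[(a)] The probability measures $m(x,y)dy$ depend weakly continuously on $x$. There are $\kappa_0,\varepsilon_0>0$ such that $m(x,y)\ge\kappa_0$ whenever $|x-y|<\varepsilon_0$.
\item[(b)] The rates $b,d$ are non-negative and measurable, and $b$ is bounded. The function $h$ is continuous and tends to $-\infty$ at $\pm\infty$.
\item[(c)] $\rho\neq0$.
\item[(d)] The eigenvalue $\lambda$ of Proposition \ref{prop:CG} is positive.
\end{itemize}

The next result is due to Cloez and Gabriel. It is \cite[Theorem 2.1]{CG}, in its version for measure solutions, after the change of variable $x\mapsto x/\rho$.

\begin{prop}\label{prop:CG}
Under (A.a)--(A.c), there exist $\lambda\in\R$, a non-zero integrable function $F\ge0$ and a bounded continuous function $\phi>0$ such that the semigroup
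\[
\hP_tf(x)=\E_x\Big[\exp\Big(\int_0^t(h(X_s)-\lambda)ds\Big)f(X_t)\Big]
\]
satisfies $F\hP_t=F$, $\hP_t\phi=\phi$ and
\begin{equation}\label{eq:gap}
\big\|\hP_tf-F(f)\,\phi/F(\phi)\big\|\le Ce^{-at}\|f\|,\qquad t\ge0.
\end{equation}
\end{prop}

Using (A.d), we normalize so that $F(1)=F(\phi)=\lambda$. Then $F$ is stationary for \eqref{eq:pde} and $\hP_t1\to\phi$. By (A.a) and $F=F\hP_1$, the measure $F$ charges every open interval. Also, $\phi$ vanishes at infinity. Indeed, distinguishing whether $X$ jumps before time $s\le1$, we get $\phi(x)=\hP_1\phi(x)\le C(\gamma s+\exp\int_0^sh(x+\rho u)du)$.

Let us compare with \cite{HMT}. We use neither the polynomial growth and moment conditions (H.c), nor the double stochasticity (H.d), nor any moment of the initial traits. Conditions (A.c) and (A.d) are those under which \cite{CG} provides the stationary state used in \cite{HMT}. We need (A.c) only through Proposition \ref{prop:CG}, so our results hold for $\rho=0$ whenever the conclusion of that proposition does. Boundedness of $b$ is not listed in \cite{HMT}. It holds in \cite{CHMT}, whose moment estimates are invoked there, and it is assumed in \cite{DB}. We do not treat unbounded birth rates.

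\begin{ex}
Gaussian and Cauchy convolution kernels satisfy (A.a). If $b$ is constant, $d$ can be any non-negative continuous function tending to infinity, however slowly or quickly, and (A.d) holds for $b$ large enough.
\end{ex}

The results involve the quantities
\begin{equation}\label{eq:constants}
\chi=\frac{2F(b\phi^2)}{\lambda^2},\qquad v=\chi-\frac{2b\phi}{\lambda},\qquad \sigma^2=\frac2\lambda\int_0^\infty F\big(v\,\hP_t(v\phi)\big)dt .
\end{equation}
Since $F(v\phi)=0$, the integral converges by \eqref{eq:gap}. Since $\lambda>0$, the function $h$, and hence $b$, is positive on some interval. Thus $\chi>0$.

The initial condition $Z_0=\mu$ is deterministic, with $K\mu$ a point measure. For a fixed $\alpha>0$, it belongs to
\[
\cM_\alpha=\{\mu\geq 0:\ \mu(\phi)\ge\alpha,\ \mu(1)\le1/\alpha\}.
\]
A sequence converging weakly to a non-zero finite measure eventually lies in some $\cM_\alpha$. Random initial conditions are handled by conditioning.

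\subsection{Limiting PDE and its linearization}

Define
\[
R_t=\int_0^te^{-\lambda(t-s)}\hP_s1\,ds,\qquad D_t(\mu)=e^{-\lambda t}+\mu(R_t),\qquad \Phi_t(\mu)=\frac{\mu\hP_t}{D_t(\mu)},
\]
and let $\xi_t=\Phi_t(\mu)$ and $\bt_t=\xi_t(1)$. Differentiating $D_t$ gives $D_t(\mu)=\exp\int_0^t(\bt_s-\lambda)ds$. Hence $\xi$ is the mild solution of \eqref{eq:pde}, and $\Phi$ is a semiflow. We have the identity
\begin{equation}\label{eq:diff}
\Phi_t(\nu)(f)-\Phi_t(\nu')(f)=\frac{(\nu-\nu')\big(\hP_tf-\Phi_t(\nu')(f)R_t\big)}{D_t(\nu)} .
\end{equation}
The linearized flow and its generator therefore act on functions by
\[
U_{s,t}f=\frac{\hP_{t-s}f-\xi_t(f)R_{t-s}}{D_{t-s}(\xi_s)},\qquad \cB_sf=(L+h-\bt_s)f-\xi_s(f).
\]
Below, $\partial_s+\rho\partial_x$ is understood as a derivative along the lines $s\mapsto x+\rho s$. This is all that Dynkin's formula for $X$ requires.

\begin{lem}\label{lem:flow}
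There is $\alpha'>0$ such that, for $\mu\in\cM_\alpha$ and $0\le s\le u\le t$,
\[
C^{-1}\le D_t(\mu)\le C,\quad \xi_t\in\cM_{2\alpha'},\quad\|\xi_t-F\|\le Ce^{-at},\quad\|U_{s,t}f\|\le Ce^{-a(t-s)}\|f\| .
\]
Moreover, $U_{s,u}U_{u,t}=U_{s,t}$, $(\partial_s+\cB_s)U_{s,t}f=0$ and $\partial_tU_{s,t}\phi=U_{s,t}\cB_t\phi$.
\end{lem}

\begin{proof}
The bounds on $D_t$ follow from $\phi/\|\phi\|\le\hP_s1\le C$, and they give $\xi_t\in\cM_{2\alpha'}$. By \eqref{eq:gap}, $R_t=\phi/\lambda+O(e^{-at})$ and $\hP_tf=F(f)\phi/\lambda+O(e^{-at}\|f\|)$. This yields the estimate on $\xi_t$, and then the one on $U_{s,t}$.

The composition rule is the chain rule for $\Phi$. For $f_s=U_{s,t}f$, substitution in the definitions gives
\begin{equation}\label{eq:xif}
\xi_s(f_s)=\xi_t(f)e^{-\int_s^t\bt_udu},\qquad f_s=\frac{\hP_{t-s}f}{D_{t-s}(\xi_s)}-\int_s^t\xi_u(f_u)\frac{\hP_{u-s}1}{D_{u-s}(\xi_s)}\,du .
\end{equation}
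The second identity is the Duhamel form of $(\partial_s+\cB_s)f_s=0$. Finally, $\cB_t\phi=(\lambda-\bt_t)\phi-\xi_t(\phi)$. The last claim follows by differentiating $U_{s,t}\phi$, using $\partial_tR_t=\hP_t1-\lambda R_t$ and $\partial_t\xi_t(\phi)=(\lambda-\bt_t)\xi_t(\phi)$.
\end{proof}

The next two estimates are proved in Appendix \ref{app:pop}.

\begin{prop}\label{prop:conc}
For $\mu\in\cM_\alpha$ and every integer $k\ge1$, we have $\sup_{t\ge0}\E_\mu[\theta_t^k]\le C$ and
\[
\E_\mu\big[|Z_t(f)-\xi_t(f)|^k\big]\le CK^{-k/2}\|f\|^k,\qquad t\le K^3 .
\]
\end{prop}

\begin{prop}\label{prop:surv}
For $\mu\in\cM_\alpha$ and all $s\ge0$,
\[
\PP_\mu(N_s>0,\ Z_s\notin\cM_{\alpha'})\le CK^{-2}\,\PP_\mu(Z_s\in\cM_{\alpha'}).
\]
\end{prop}

\subsection{Feynman--Kac path measures and time reversal}\label{ssec:FK}

Let $\hP^z_t$ be defined as $\hP_t$, with $h+zv$ in place of $h$. Let $\Q_T^{\mu,z}$ be the probability measure on paths $(\omega_s)_{s\le T}$ proportional to
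\[
\int\mu(dx)\,\E_x\Big[\exp\Big(\int_0^T(h+zv)(X_s)ds\Big);\ X\in d\omega\Big].
\]
We write $\Q^\mu_T=\Q_T^{\mu,0}$ and $A_T=\int_0^Tv(\omega_s)ds$.

As shown in \cite{HMT}, the time reversal of $\Q^F_t$ is the law of $(Y^R_s)_{s\le t}$. This needs no assumption on $\int m(x,y)dx$. Indeed, $\mu\mapsto\mu\hP_t$ preserves absolute continuity, which defines $\hP^*_t$ on $L^1$. Then \eqref{eq:PR} gives $P^R_t1=1$ almost everywhere for $F$, and $F(\varphi\,\hP_t\psi)=F(\psi\,P^R_t\varphi)$. Iterating this identity identifies the finite dimensional distributions. Time reversal preserves total variation distances, so we can work forward in time from now on.

The following lemma is proved in Appendix \ref{app:sigma}.

\begin{lem}\label{lem:pert}
We have $\sigma>0$. There are $z_0>0$ and a function $\Lambda(z)=\sigma^2z^2/2+O(|z|^3)$ such that, for $z\in[-z_0,z_0]$ and $t\ge0$,
\[
\big\|e^{-t\Lambda(z)}\hP^z_tf-F(f)\phi/\lambda\big\|\le C(|z|+e^{-at})\|f\| .
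\]
\end{lem}

\begin{corollary}\label{cor:Q}
Let $\mu\in\cM_\alpha$ and $\tau>0$.
\begin{itemize}
\item[(i)] We have $\dTV(\Q_T^{\mu,1/K},\Q^\mu_T)\le C\sqrt{1+T}/K$. If $T\to\infty$ with $T\le\tau K^2$, this distance is equivalent to $\erf(\sigma\sqrt T/(2\sqrt2K))$.
\item[(ii)] Let $z\in\{0,1/K\}$, $t\le\tau K^2$ and $u\ge0$. Under $\Q^{\mu,z}_{u+t}$, the law of $(\omega_{u+s})_{s\le t}$ is within distance $C(z+e^{-au})$ of $\Q_t^{F,z}$.
\item[(iii)] Let $G_1$ and $G_2$ be functions of $\omega|_{[0,s]}$ and $\omega|_{[s+u,T]}$ respectively, both bounded by $1$. Their covariance under $\Q^\mu_T$ is $O(e^{-au})$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) By Lemma \ref{lem:pert},
\begin{equation}\label{eq:laplace}
\Q^\mu_T(e^{zA_T})=\frac{\mu(\hP_T^z1)}{\mu(\hP_T1)}=e^{T\Lambda(z)}\big(1+O(|z|+e^{-aT})\big).
\end{equation}
So $G=A_T/\sqrt{1+T}$ satisfies $\Q^\mu_T(e^{z_0|G|})\le C$. As $T\to\infty$, its Laplace transform converges on $\R$ to that of $\sigma\mathcal N$, where $\mathcal N$ is a standard Gaussian variable. With $y=\sqrt{1+T}/K$, the distance equals
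\[
\tfrac12\,\Q_T^\mu\big(\big|e^{yG}/\Q_T^\mu(e^{yG})-1\big|\big).
\]
For $y\le z_0/2$, this is $\frac y2\Q^\mu_T(|G-\Q_T^\mu(G)|)+O(y^2)$. This gives the upper bound, which is trivial for larger $y$. It also gives the equivalent $y\sigma/\sqrt{2\pi}$ when $T\to\infty$ and $y\to0$, as claimed. If $y\to y_0>0$, the distance tends to $\frac12\E|e^{y_0\sigma\mathcal N-y_0^2\sigma^2/2}-1|=\erf(y_0\sigma/(2\sqrt2))$. We conclude by taking subsequences.

(ii) The law in question is $\Q_t^{\nu,z}$ with $\nu=\lambda e^{-u\Lambda(z)}\mu\hP^z_u/\mu(\phi)$. Lemma \ref{lem:pert} gives $\|\nu-F\|\le C(z+e^{-au})$ and $\|\hP_t^z1\|\le C$. The normalizing constant $F(\hP^z_t1)$ is at least $F(\hP_t^z\phi)/\|\phi\|\ge\lambda/\|\phi\|$, by Jensen's inequality and $F(v\phi)=0$. The claim follows.

(iii) By the Markov property, $\Q_T^\mu(G_1G_2)=\nu(\hP_ug)$, where $\nu$ depends only on $G_1$, $g$ depends only on $G_2$, and $\|\nu\|,\|g\|\le C$. By \eqref{eq:gap}, this equals $\nu(\phi)F(g)/\lambda+O(e^{-au})$. Apply this to the four terms of $\Q_T^\mu(G_1G_2)\Q_T^\mu(1)-\Q_T^\mu(G_1)\Q_T^\mu(G_2)$.
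\end{proof}

\section{The population seen from its spines}\label{sec:spine}

Fix $\mu\in\cM_\alpha$, $\tau>0$ and a number $n\geq 1$ of sampled individuals. In this section, times are at most $T_*$, where $T_*=\tau K^2$ if $n=1$ and $T_*=\tau K$ if $n\ge2$. Only the case $n=1$ is needed for Theorem \ref{thm:intro}.

\subsection{Many-to-few formula}

The genealogy $\omega$ of $n$ distinct individuals alive at time $t$ consists of two objects. The first is the partition $\pi_s$ of $\{1,\dots,n\}$ according to the ancestor at time $s\le t$. The second is the trait $\omega^B_s$ of the ancestor of each block $B\in\pi_s$. We call these ancestors \emph{spines} and write $n_s$ for their number. For $n=1$, $\omega$ is simply a path.

We define a measure $\M^n_t$ on genealogies as follows.
\begin{itemize}
\item Sum over $\pi_0$, and over all assignments of distinct initial individuals to its blocks, with weight $K^{-n}$.
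\item Let the blocks move as independent copies of $X$, each carrying the weight $\exp\int(h(\omega_s^B)-\bt_s)ds$.
\item Give weight $2b(x)ds$ to the splitting, during $ds$, of a block of trait $x$ into a given unordered pair of blocks of trait $x$. Keep the outcomes in which $\pi_t$ consists of singletons.
\end{itemize}
In particular, $\M^1_t=\bt_t\Q^\mu_t$. The restriction $\omega|_s$ to $[0,s]$ is a genealogy of $n_s$ individuals. Each branch has mass at most $C$, by \eqref{eq:gap} and Lemma \ref{lem:flow}. Integrating out the part of $\omega$ after time $s$, we get for $G\ge0$
\begin{equation}\label{eq:restrict}
\int G(\omega|_s)\,d\M^n_t\le C\sum_{j=1}^n\Big(\frac{t-s}K\Big)^{n-j}\int G\,d\M^j_s\le C\max_{j\le n}\int G\,d\M^j_s .
\end{equation}

Given $\omega$, let $\mathbf P^\omega$ be the law of the following point measure valued process $\eta$. It starts from $K\mu$ with the $n_0$ spines removed. Its individuals move, reproduce and die as in the original model, with competition rate $\theta_s=(\eta_s(1)+n_s)/K$. In addition, each spine of trait $x$ adds an individual of trait $x$ at rate $2b(x)$. We set
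\[
\Delta_s=\theta_s-\bt_s,\qquad\cW_t=\exp\Big(-\int_0^tn_s\Delta_s\,ds\Big),\qquad\beta_s(f)=\sum_{B\in\pi_s}(bf)(\omega_s^B).
\]

\begin{lem}\label{lem:mtf}
For an $n$-tuple $\mathbf i$ of distinct elements of $V_t$, let $\omega^{\mathbf i}$ be its genealogy, and let $\eta_t^{\mathbf i}$ be the point measure of the other individuals. For every measurable $\Psi\ge0$,
\[
K^{-n}\,\E_\mu\sum_{\mathbf i}\Psi(\omega^{\mathbf i},\eta_t^{\mathbf i})=\int\M^n_t(d\omega)\,\mathbf E^\omega\big[\cW_t\Psi(\omega,\eta_t)\big].
\]
\end{lem}

\begin{proof}
Choosing $\mathbf i$ amounts to placing $n$ marks on the initial individuals and deciding, at each birth from a marked individual, which marks go to the daughter. The marked individuals must survive, and the marks must end on distinct individuals. We compare the densities of the marked histories on both sides.

The mutations, and the events that concern unmarked individuals, contribute the same factors. On the left, each marked individual also contributes $\exp(-\int(b+d+\theta_s)ds)$ for the absence of further events. Each of its births contributes $b\,ds$ for each way of distributing its marks. Two of these ways keep the block intact, and both add an unmarked individual with the same trait. Each unordered splitting of the block is also obtained in two ways.

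So the births of the first kind have weight $2b\,ds$. They form the immigration process under $\mathbf P^\omega$ once the factor $\exp(-\int2b\,ds)$ is set aside. What remains is $2b\,ds$ for each splitting and $\exp\int(h-\theta_s)ds$ for each spine. These are the weights in $\cW_t\,\M_t^n(d\omega)$.
\end{proof}

\subsection{The hierarchy of correlation measures}

Define symmetric signed measures $\zeta^k_t$ on $\R^k$ by
\[
\cE_t(f):=e^{-K\xi_t(f)}\prod_{x\in\eta_t}(1+f(x))=\sum_{k\ge0}\frac{K^k}{k!}\,\zeta^k_t(f^{\otimes k}).
\]
Expanding $\log\cE_t$ and applying the exponential formula gives
\begin{equation}\label{eq:part}
\zeta_t^k(f^{\otimes k})=\sum_{\mathcal P}\prod_{B\in\mathcal P}c_{|B|},\qquad c_1=\frac{\eta_t(f)}K-\xi_t(f),\quad c_j=(-1)^{j-1}(j-1)!\,\frac{\eta_t(f^j)}{K^j}\quad(j\ge2),
\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$. Let
\[
w_k(t)=\mathbf E^\omega[\cW_t\,\zeta^k_t].
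\]
This measure depends on $\omega|_t$. The scalar $w_0(t)=\mathbf E^\omega[\cW_t]$ carries the whole effect of the fluctuations of competition on the weight of $\omega$.

At time $0$, we have $|c_1|\le n\|f\|/K$ and $|c_j|\le CK^{1-j}\|f\|^j$. Each term of \eqref{eq:part} is a product of measures obeying the corresponding bounds, so
\begin{equation}\label{eq:init}
\|w_k(0)\|\le CK^{-\lceil k/2\rceil}.
\end{equation}
At time $t$, with $\eta_t=\eta_t^{\mathbf i}$ and $\|f\|\le1$, we have $|c_1|\le|Z_t(f)-\xi_t(f)|+n/K$, and $|c_j|\le CK^{-j/2}\theta_t$ for $j\geq 2$. Lemma \ref{lem:mtf}, Proposition \ref{prop:conc} and H\"older's inequality give
\begin{equation}\label{eq:apriori}
\int|w_k(t)(f^{\otimes k})|\,d\M^j_t\le CK^{-k/2},\qquad j\le n,\quad \|f\|\le1 .
\end{equation}

For a sequence $w=(w_k)$ of symmetric measures, let $H_k(s,w)$ be the symmetric measure given by
\begin{align}
H_k(s,w)(f^{\otimes k})={}&-(k+n_s)\,w_{k+1}(f^{\otimes k}\otimes1)-\frac{(k+n_s)^2}K\,w_k(f^{\otimes k})\nonumber\\
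&+\frac kK\big[2\beta_s(f)-(2k+2n_s-1)\xi_s(f)\big]\,w_{k-1}(f^{\otimes(k-1)})\nonumber\\
&+\frac{k(k-1)}K\,w_{k-1}\big(bf^2\otimes f^{\otimes(k-2)}\big)\nonumber\\
&+\frac{k(k-1)}K\big[\xi_s(bf^2)-\xi_s(f)^2\big]\,w_{k-2}(f^{\otimes(k-2)}).\label{eq:H}
\end{align}
The unbounded rate $d$ does not appear in this expression. This is why no growth condition on $h$ is needed.

\begin{lem}\label{lem:hier}
Let $f_s=U_{s,t}f$. The map $s\mapsto w_k(s)(f_s^{\otimes k})$ is absolutely continuous on $[0,t]$, with derivative $H_k(s,w(s))(f_s^{\otimes k})$.
\end{lem}

\begin{proof}
Let $\partial_g$ be the derivative of a functional of $f$ in the direction $g$, and let $\Pi(f)=\prod_{x\in\eta_s}(1+f(x))$. Adding the effects of motion, births, deaths and immigration, the drift of $\Pi(f_s)$ is
\[
\partial_g\Pi+2\beta_s(f_s)\Pi,\qquad g=(\partial_s+L+h-\theta_s)f_s+bf_s^2=\xi_s(f_s)-\Delta_sf_s+bf_s^2 .
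\]
We have $e^{-K\xi_s(f)}\partial_g\Pi=(\partial_g+K\xi_s(g))\cE_s$. By \eqref{eq:xif}, $\frac d{ds}\xi_s(f_s)=\bt_s\xi_s(f_s)$. Dropping the index $s$ from $f$, $\xi$, $\beta$, $\Delta$ and $\cE$, the drift of $\cW_s\cE_s(f_s)$ is thus $\cW_s$ times
\begin{equation}\label{eq:driftE}
\xi(f)\,\partial_1\cE+\big(\partial_{bf^2}+K\xi(bf^2)+2\beta(f)\big)\cE-\big(n_s+\partial_f+K\xi(f)\big)(\Delta\cE).
\end{equation}
Since $\eta_s(1)\Pi=\partial_{1+f}\Pi$, we also have $K\Delta\cE=(n_s+\partial_1+\partial_f+K\xi(f))\cE$. In degree $k$, this reads
\begin{equation}\label{eq:Delta}
y_k:=\Delta\,\zeta^k(f^{\otimes k})=\zeta^{k+1}(f^{\otimes k}\otimes1)+\frac{k+n_s}K\zeta^k(f^{\otimes k})+\frac kK\xi(f)\zeta^{k-1}(f^{\otimes(k-1)}).
\end{equation}
Take the part of degree $k$ in \eqref{eq:driftE} and multiply it by $k!/K^k$. The first term gives $k\xi(f)\zeta^k(f^{\otimes(k-1)}\otimes1)$. The second gives the terms of \eqref{eq:H} that contain $b$ or $\beta$. The third gives $-(k+n_s)y_k-k\xi(f)y_{k-1}$. By \eqref{eq:Delta}, the sum is $H_k(s,\zeta)(f^{\otimes k})$.

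It remains to take expectations. The weight $\cW$ is bounded on $[0,t]$. The numbers of individuals, births, deaths and mutations are dominated by a multiple of a Yule process with immigration, which has moments of all orders. The local martingales in Dynkin's formula are therefore martingales.
\end{proof}

\subsection{Closing the hierarchy}

We approximate $w_k/w_0$ by dropping $w_5$. Set $r_0=1$ and $r_5=0$, and consider for $1\le k\le4$ and $t\ge t_0$ the system
\begin{equation}\label{eq:ric}
r_k(t)(f^{\otimes k})=r_k(t_0)\big((U_{t_0,t}f)^{\otimes k}\big)+\int_{t_0}^t\big[H_k(s,r(s))-p_sr_k(s)\big]\big((U_{s,t}f)^{\otimes k}\big)ds,
\end{equation}
where
\[
p_s=H_0(s,r(s))=-n_s\,r_1(s)(1)-n_s^2/K .
\]

\begin{lem}\label{lem:ric}
Suppose that $\|r_k(t_0)\|=O(K^{-\lceil k/2\rceil})$. For every $\omega$, the system \eqref{eq:ric} has a solution with $\|r_k(t)\|\le CK^{-\lceil k/2\rceil}$. Its value at time $t$ depends only on $r(t_0)$ and $\omega|_{[t_0,t]}$. Two such solutions with the same $\omega$ differ at time $t$ by at most $Ce^{-a(t-t_0)}$.
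\end{lem}

\begin{proof}
Use the norm $|r|=\max_{1\le k\le4}K^{k/3}\|r_k\|$. By inspection of \eqref{eq:H}, the map $r\mapsto(H_k(s,r)-H_0(s,r)r_k)_{1\le k\le4}$ is bounded by $CK^{-1/3}$ on the unit ball, and is $CK^{-1/3}$-Lipschitz there. Also $|r(t_0)|\le CK^{-1/3}$, and the kernel $U_{s,t}^{\otimes k}$ has norm at most $Ce^{-a(t-s)}$.

The right-hand side of \eqref{eq:ric} is therefore a contraction of the set $\{\sup_t|r(t)|\le1\}$. This gives existence and the dependence on the data. The norm $u(t)$ of the difference of two solutions satisfies
\[
u(t)\le Ce^{-a(t-t_0)}+CK^{-1/3}\int_{t_0}^te^{-a(t-s)}u(s)ds,
\]
and the last claim follows from Gronwall's lemma.

Let $x_k=\sup_t\|r_k(t)\|$, with $x_{-1}=x_5=0$ and $x_0=1$. After absorbing the terms proportional to $x_k$, equation \eqref{eq:ric} gives
\[
x_k\le C\big(K^{-\lceil k/2\rceil}+x_{k+1}+K^{-1}(x_{k-1}+x_{k-2})\big).
\]
We know that $x_3\le K^{-1}$ and $x_1\le1$. We deduce in turn $x_2\le C/K$, $x_1\le C/K$, $x_4\le C/K^2$ and $x_3\le C/K^2$.
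\end{proof}

From now on, $r$ is the solution with $t_0=0$ and $r_k(0)=w_k(0)$, which is allowed by \eqref{eq:init}. In particular, $|p_s|\le C/K$. We set $\tw_k=w_k-w_0r_k$ for $0\le k\le5$.

\begin{lem}\label{lem:err}
For $j\le n$, $1\le k\le4$ and $\|f\|\le1$, we have $\int|\tw_k(t)(f^{\otimes k})|\,d\M^j_t\le CK^{-5/2}$. Moreover,
\begin{equation}\label{eq:w0}
w_0(t)=e^{\int_0^tp_udu}-\int_0^tn_s\,\tw_1(s)(1)\,e^{\int_s^tp_udu}\,ds .
\end{equation}
\end{lem}

\begin{proof}
Lemma \ref{lem:hier} with $k=0$ gives $\dot w_0=p_sw_0-n_s\tw_1(1)$, which is \eqref{eq:w0}. The map $H_k$ is linear, and $\tw_k(0)=0$ for $k\le4$. Lemma \ref{lem:hier}, equation \eqref{eq:ric} and the product rule then give
\[
\tw_k(t)(f^{\otimes k})=\int_0^t\big[H_k(s,\tw(s))+n_s\tw_1(s)(1)\,r_k(s)\big]\big((U_{s,t}f)^{\otimes k}\big)ds .
\]
Let $e_k$ be the supremum of $\int|\tw_k(t)(f^{\otimes k})|d\M^j_t$ over $t\le T_*$, $j\le n$ and $\|f\|\le1$. It is finite by \eqref{eq:apriori}. By polarization, it also controls all products of deterministic test functions.

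In the last display, the test functions do not depend on $\omega$, and the integrand depends only on $\omega|_s$. Using \eqref{eq:restrict}, the decay of $U_{s,t}$, $\tw_0=0$ and $\|r_k\|\le C/K$, we obtain
\[
e_k\le Ce_{k+1}+CK^{-1}(e_1+\dots+e_4),\qquad 1\le k\le4 .
\]
Hence $e_k\le Ce_5$. Since $\tw_5=w_5$, the bound \eqref{eq:apriori} gives $e_5\le CK^{-5/2}$.
\end{proof}

The potential $p_t$ depends on the whole past of $\omega$. At first order, however, it is local up to a time derivative.

\begin{lem}\label{lem:p}
There is $J_t=O(1/K)$, absolutely continuous between the splitting times, such that for almost every $t$,
\begin{equation}\label{eq:p}
p_t=\dot J_t+\frac{n_t}K\sum_{B\in\pi_t}v(\omega^B_t)-\frac\chi K\binom{n_t}2+q_t,\qquad |q_t|\le C(K^{-2}+K^{-1}e^{-at}).
\end{equation}
The remainder $q_t$ is a function of $t$, of the traits of the spines at time $t$, and of $r(t)$. It is $C$-Lipschitz in $r(t)$ on the set $\max_k\|r_k\|\le1$.
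\end{lem}

\begin{proof}
Differentiate \eqref{eq:ric} with $f=\phi$, using the last identity of Lemma \ref{lem:flow}:
\begin{equation}\label{eq:dr}
\frac d{dt}r_k(\phi^{\otimes k})=k\,r_k(\cB_t\phi\otimes\phi^{\otimes(k-1)})+[H_k(t,r)-p_tr_k](\phi^{\otimes k}).
\end{equation}
We have $\cB_t\phi=-\lambda+O(e^{-at})$, $\|\xi_t-F\|\le Ce^{-at}$, $\|r_1\|+\|r_2\|\le C/K$ and $\|r_3\|\le C/K^2$. Up to errors $O(K^{-2}+K^{-1}e^{-at})$, this gives
\begin{align*}
\frac d{dt}r_1(\phi)&\simeq-\lambda r_1(1)-(n_t+1)\,r_2(\phi\otimes1)+\frac{2\beta_t(\phi)-(2n_t+1)\lambda}K,\\
\frac d{dt}r_2(\phi\otimes\phi)&\simeq-2\lambda\,r_2(\phi\otimes1)+\frac{\lambda^2(\chi-2)}K .
\end{align*}
The term $r_2(\phi\otimes1)$ cancels in the derivative of
\[
J_t=\frac{n_t}\lambda\Big(r_1(\phi)-\frac{n_t+1}{2\lambda}\,r_2(\phi\otimes\phi)\Big),
\]
and we find
\[
\dot J_t\simeq p_t+\frac{n_t}K\Big(\frac{2\beta_t(\phi)}\lambda-\frac{(n_t+1)\chi}2\Big).
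\]
Since $2\beta_t(\phi)/\lambda=n_t\chi-\sum_Bv(\omega_t^B)$, this is \eqref{eq:p}. By \eqref{eq:dr}, $q_t$ is a polynomial of degree two in $r(t)$ with bounded coefficients, which proves the last claim.
\end{proof}

\section{Back to the sampled individuals}\label{sec:return}

\subsection{First order correction to the lineage}

Let $\cL^\mu_T$ be the law of $(Y^K_s)_{s\le T}$ under $\PP_\mu(\,\cdot\mid N_T>0)$.

\begin{prop}\label{prop:tilt}
For $\mu\in\cM_\alpha$ and $T\le\tau K^2$,
\[
\dTV\big(\cL^\mu_T,\Q_T^{\mu,1/K}\big)\le C\big(K^{-1}+TK^{-5/2}\big).
\]
\end{prop}

\begin{proof}
We apply Section \ref{sec:spine} with $n=1$.

\smallskip
\noindent\textbf{Step 1: the sampling weight.} Let $|\Psi|\le1$. On $\{N_T>0\}$, we have
\[
\frac1{\theta_T}=\frac1{\bt_T}-\frac{\Delta_T}{\bt_T^2}+\frac{\Delta_T^2}{\bt_T^2\,\theta_T}.
\]
Insert this in $\E_\mu[\Psi(Y^K);N_T>0]=K^{-1}\E_\mu\sum_{i\in V_T}\Psi(X^i)/\theta_T$. The third term contributes at most $C\E_\mu[\Delta_T^2]\le C/K$. By Lemma \ref{lem:mtf} and \eqref{eq:Delta}, the second contributes at most
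\[
C\int|w_1(T)(1)+w_0(T)/K|\,d\M_T^1 .
\]
This is $O(1/K)$, by $w_1=w_0r_1+\tw_1$, \eqref{eq:apriori} and Lemmas \ref{lem:ric} and \ref{lem:err}. Finally, $\PP_\mu(N_T=0)\le C/K$ by Proposition \ref{prop:conc}. Therefore
\begin{equation}\label{eq:step1}
\big\|\cL_T^\mu-w_0(T)\,\Q_T^\mu\big\|\le C/K .
\end{equation}

\noindent\textbf{Step 2: the truncation error.} By \eqref{eq:p} and $T\le\tau K^2$, we have $\int_s^Tp_udu\le C+(A_T-A_s)/K$. By Lemma \ref{lem:pert}, $\|\hP^{1/K}_{T-s}1\|\le C$. The Markov property at time $s$ and Lemma \ref{lem:err} give
\[
\int|\tw_1(s)(1)|\,e^{\int_s^Tp_udu}\,d\M_T^1\le C\int|\tw_1(s)(1)|\,d\M_s^1\le CK^{-5/2}.
\]
By \eqref{eq:w0}, $w_0(T)=\exp(\int_0^Tp_udu)+O(TK^{-5/2})$ in $L^1(\Q_T^\mu)$.

\smallskip
\noindent\textbf{Step 3: the second order potential.} The integral $\int_0^Tq_tdt$ may be of order one, but we show that it is almost deterministic. Let $\ell=4a^{-1}\log K$. For $t\ge\ell$, define $\hat q_t$ as $q_t$, with $r(t)$ replaced by the solution of \eqref{eq:ric} started from $0$ at time $t-\ell$. It depends only on $\omega|_{[t-\ell,t]}$. By Lemmas \ref{lem:ric} and \ref{lem:p}, $|q_t-\hat q_t|\le CK^{-4}$ and $|\hat q_t|\le CK^{-2}$.

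Let $I=\int_{\ell\wedge T}^T\hat q_tdt$. Then $|I|\le C$ and, for every path,
\[
\int_0^Tp_tdt=A_T/K+I+O(1/K).
\]
By Corollary \ref{cor:Q}(iii), the covariance of $\hat q_s$ and $\hat q_t$ is at most $CK^{-4}\min(1,e^{-a(|t-s|-\ell)})$. So the variance of $I$ is at most $CT\ell K^{-4}$. By \eqref{eq:laplace}, $\Q_T^\mu(e^{2A_T/K})\le C$. The Cauchy--Schwarz inequality now gives
\[
\Q^\mu_T\Big(\Big|e^{\int_0^Tp_tdt}-e^{\Q_T^\mu(I)}e^{A_T/K}\Big|\Big)\le C\Big(\frac1K+\frac{\sqrt{T\ell}}{K^2}\Big)\le C\Big(\frac1K+\frac{T\ell}{K^3}\Big).
\]
Together with \eqref{eq:step1} and Step 2, this shows that $\cL_T^\mu$ is within $C(K^{-1}+TK^{-5/2})$ of a constant multiple of $\Q_T^{\mu,1/K}$. Both are probability measures, so the constant is $1$ up to the same error.
\end{proof}

\subsection{Sharp rate and time horizon}

For $t\le T$, let $\mathsf d_K(t,T)$ be the total variation distance between the law of $(Y^K_{(T-s)-})_{s\le t}$ under $\PP_\mu(\,\cdot\mid N_T>0)$ and the law of $(Y^R_s)_{s\le t}$. Recall the definition \eqref{eq:constants} of $\sigma$.

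\begin{thm}\label{thm:main}
Assume (A) and let $\alpha>0$. There are $a,C>0$ such that, for all $K\ge1$, all initial conditions $\mu\in\cM_\alpha$ and all $0\le t\le T<\infty$,
\begin{equation}\label{eq:upper}
\dTV(\cL_T^\mu,\Q_T^\mu)\le C\,\frac{\sqrt{1+T}}K,\qquad\mathsf d_K(t,T)\le C\Big(\frac{\sqrt{1+t}}K+e^{-a(T-t)}\Big).
\end{equation}
Moreover $\sigma>0$, and the following holds as $K\to\infty$, for any sequence $\mu=\mu_K\in\cM_\alpha$.
\begin{itemize}
\item[(i)] If $T_K\to\infty$, then $\dTV(\cL^\mu_{T_K},\Q^\mu_{T_K})\sim\erf\big(\sigma\sqrt{T_K}/(2\sqrt2K)\big)$.
\item[(ii)] If $t_K\to\infty$ and $T_K-t_K\ge a^{-1}\log K$, then $\mathsf d_K(t_K,T_K)\sim\erf\big(\sigma\sqrt{t_K}/(2\sqrt2K)\big)$.
\end{itemize}
\end{thm}

\begin{proof}
\textbf{Step 1: arbitrary sampling times.} Let $\cL^\mu_{T,t}$ be the law of $(\omega_{T-t+s})_{s\le t}$ under $\cL^\mu_T$. By Section \ref{ssec:FK}, $\mathsf d_K(t,T)=\dTV(\cL^\mu_{T,t},\Q_t^F)$. We claim that, for $t\le\tau K^2$ and every $T\ge t$,
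\begin{equation}\label{eq:window}
\dTV\big(\cL^\mu_{T,t},\Q_t^{F,1/K}\big)\le C\big(K^{-1}+tK^{-5/2}+e^{-a(T-t)}\big).
\end{equation}
Let $u=\min(T-t,a^{-1}\log K)$ and $s=T-t-u$. By the Markov property at time $s$, $\cL^\mu_{T,t}$ is the mixture of the laws $\cL^\nu_{u+t,t}$, where $\nu$ has the law of $Z_s$ given $N_T>0$.

By Proposition \ref{prop:conc}, a population started in $\cM_{\alpha'}$ survives for a time $u+t$ with probability at least $1/2$. So $\PP_\mu(N_T>0)\ge\frac12\PP_\mu(Z_s\in\cM_{\alpha'})$. By Proposition \ref{prop:surv}, the mixture gives weight $O(K^{-2})$ to the measures $\nu\notin\cM_{\alpha'}$. For $\nu\in\cM_{\alpha'}$, we apply Proposition \ref{prop:tilt} on $[0,u+t]$, and then Corollary \ref{cor:Q}(ii). This proves \eqref{eq:window}.

\smallskip
\noindent\textbf{Step 2: upper bounds.} For $t\le K^2$, we have $tK^{-5/2}\le\sqrt t/K$. So \eqref{eq:upper} follows from Proposition \ref{prop:tilt}, \eqref{eq:window} and Corollary \ref{cor:Q}(i). For longer times, or for bounded $K$, it is trivial.

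\smallskip
\noindent\textbf{Step 3: equivalents.} Passing to subsequences in (ii), we may assume that $t_K/K^2$ is bounded or tends to infinity. In the first case, the right-hand side of \eqref{eq:window} is $o(\sqrt{t_K}/K)$, and Corollary \ref{cor:Q}(i) with $\mu=F$ gives the result.

In the second case, restricting the paths can only decrease the distance. For every $\tau$, we get
\[
\liminf_K\mathsf d_K(t_K,T_K)\ge\lim_K\mathsf d_K(\tau K^2,T_K)=\erf\big(\sigma\sqrt\tau/(2\sqrt2)\big).
\]
This tends to $1$ as $\tau\to\infty$, because $\sigma>0$.

The proof of (i) is the same. If $T_K/K^2$ is bounded, use Proposition \ref{prop:tilt}. If it tends to infinity, restrict both laws to the last $\tau K^2$ time units, and use (ii) and Corollary \ref{cor:Q}(ii) with $z=0$.
\end{proof}

\begin{rem}
By (A.a), the map $\mu\mapsto\Q_T^\mu$ is weakly continuous. If $T$ is fixed and $Z_0^K\to F$, the first bound in \eqref{eq:upper} thus gives back the convergence in law of \cite{HMT}. In total variation, an initial period has to be discarded when comparing with $Y^R$, since $Y^K_0$ takes finitely many values while $F$ is a density.
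\end{rem}

\subsection{Genealogy of a sample}

Conditionally on $N_T\ge n$, draw $n$ distinct individuals uniformly from $V_T$. Let $\Pi^K_s$ be the partition of $\{1,\dots,n\}$ according to their ancestors at time $T-Ks$, taken right-continuous in $s$.

\begin{thm}\label{thm:kingman}
Assume (A), and fix $n\ge2$ and $\alpha,\tau>0$. Uniformly in $\mu\in\cM_\alpha$ and $T\ge\tau K$, the law of $(\Pi^K_s)_{s\le\tau}$ converges in total variation to that of Kingman's coalescent in which each pair of blocks merges at rate $\chi=2F(b\phi^2)/\lambda^2$.
\end{thm}

\begin{proof}
As in Step 1 above, Propositions \ref{prop:conc} and \ref{prop:surv} reduce the problem to $T=\tau K$. Each $n$-tuple is drawn with probability $1/(N_T)_n$, where $(N)_n=N(N-1)\cdots(N-n+1)$. Replacing this weight by $(K\lambda)^{-n}$ costs at most
\[
\E_\mu\big|\mathbf 1_{\{N_T\ge n\}}-(N_T)_n/(K\lambda)^n\big|=o(1).
\]
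By Lemma \ref{lem:mtf}, the law of the genealogy is therefore $\lambda^{-n}w_0(T)\M_T^n+o(1)$ in total variation. Since $|p_t|\le C/K$, Lemma \ref{lem:err} and \eqref{eq:restrict} allow us to replace $w_0(T)$ by $\exp\int_0^Tp_tdt$, at a cost $O(K^{-3/2})$. By \eqref{eq:p},
\begin{equation}\label{eq:pn}
\int_0^Tp_tdt=-\chi\int_0^\tau\binom{n_{Ks}}2ds+\frac1K\int_0^Tn_t\sum_{B\in\pi_t}v(\omega_t^B)\,dt+O(1/K).
\end{equation}

Fix a sequence of $n-j$ splittings, starting from $j$ blocks, at times $Ks_1<\dots<Ks_{n-j}$ with $s_i\in(0,\tau)$. The corresponding part of $\M_T^n$ is $ds_1\cdots ds_{n-j}$ times a measure $\M^\pi$ on the traits, of mass at most $C$.

Lemma \ref{lem:pert} with $z=\pm z_0/\sqrt{1+t}$ gives
\[
\sup_x\E_x\Big[e^{\int_0^t(h(X_s)-\lambda)ds}\Big(\int_0^tv(X_s)ds\Big)^2\Big]\le C(1+t).
\]
The second term of \eqref{eq:pn} is bounded, and it is a sum of boundedly many such integrals along branches, multiplied by $O(1/K)$. Hence it tends to $0$ in $L^2(\M^\pi)$.

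It remains to compute the mass of $\M^\pi$. All the branches have lengths tending to infinity, so we can apply \eqref{eq:gap} from the leaves to the roots. A terminal branch contributes $\hP_u1\to\phi$. A branch ending with a splitting contributes $\hP_u(2b\phi^2)\to\lambda\chi\phi$, multiplied by the constants coming from its two subtrees. The initial traits are integrated against $\mu^{\otimes j}+O(1/K)$. The factors $\exp\int(\lambda-\bt_s)ds$ give $\lambda/\mu(\phi)+o(1)$ for each of the $j$ initial branches, and $1+o(1)$ for the others. The mass of $\M^\pi$ therefore tends to $\lambda^j(\lambda\chi)^{n-j}$.

By dominated convergence, the law of the partition process converges in total variation to the law with density $\chi^{n-j}\exp(-\chi\int_0^\tau\binom{n_{Ks}}2ds)$. Read backward in time, this is Kingman's coalescent with rate $\chi$.
\end{proof}

\appendix

\section{Long time estimates for the population process}\label{app:pop}

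\begin{proof}[Proof of Proposition \ref{prop:conc}]
\textbf{Step 1: total mass.} We discard the natural deaths. For $N\ge1$, we have $(N+1)^k-N^k\le(2^k-1)N^{k-1}$ and $N^k-(N-1)^k\ge N^{k-1}$. So $y(t)=\E[\theta_t^k]$ satisfies
\[
y'\le(2^k-1)\|b\|\,y-y^{1+1/k}.
\]
This gives the first claim. With $k=1$, it also gives, for \emph{every} initial condition,
\begin{equation}\label{eq:down}
\E[\theta_1]\le\|b\|+1 .
\end{equation}

\noindent\textbf{Step 2: bounded times.} Fix $t_0$ and let $t\le t_0$. Set $\Gamma_t=\exp\int_0^t(\theta_s-\lambda)ds$ and $M_t(f)=\Gamma_tZ_t(f)-\mu(\hP_tf)$. This is the total increment of the purely discontinuous local martingale $s\mapsto\Gamma_sZ_s(\hP_{t-s}f)$ on $[0,t]$. Its jumps are at most $C\Gamma_s\|f\|/K$.

Let $\mathcal Y$ be the number of individuals ever alive before $t_0$, plus the number of mutations. It is dominated by the value at time $t_0$ of a Yule process of rate $\|b\|+\gamma$, that is, by a sum of at most $K/\alpha$ independent geometric variables. Hence $\E[e^{c\mathcal Y/K}]\le C$ for every fixed $c$. There are at most $2\mathcal Y$ jumps, and $\Gamma_s\le e^{t_0\mathcal Y/K}$. The Burkholder--Davis--Gundy inequality gives $\|M_t(f)\|_{L^k}\le CK^{-1/2}\|f\|$.

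Since $\dot\Gamma_t=-\lambda\Gamma_t+\mu(\hP_t1)+M_t(1)$, we have $\Gamma_t=D_t(\mu)+\int_0^te^{-\lambda(t-s)}M_s(1)ds$. Therefore
\[
Z_t(f)-\xi_t(f)=\Gamma_t^{-1}\Big(M_t(f)-\xi_t(f)\int_0^te^{-\lambda(t-s)}M_s(1)ds\Big).
\]
As $\Gamma_t^{-1}\le e^{\lambda t_0}$, the claim follows for $t\le t_0$.

\smallskip
\noindent\textbf{Step 3: long times.} We use the telescoping argument that is classical for Feynman--Kac particle systems \cite{DM}. Decrease $\alpha$ so that $F\in\cM_{4\alpha}$, and choose $t_0$ such that $\Phi_{t_0}(\cM_\alpha)\subset\cM_{2\alpha}$. Let $l=\lfloor t/t_0\rfloor$, $\nu_j=Z_{jt_0}$, $\nu_j'=\Phi_{t_0}(\nu_{j-1})$ and $\Omega_j=\{\nu_0,\dots,\nu_j\in\cM_\alpha\}$.

For $t\le K^3$, Step 2 and a union bound show that $\PP(\Omega_l^c)$ decays faster than any power of $K$. By Step 1 and the Cauchy--Schwarz inequality, this event contributes $O(K^{-k/2})$. Next,
\[
Z_t-\xi_t=\big[Z_t-\Phi_{t-lt_0}(\nu_l)\big]+\sum_{j=1}^l\big[\Phi_{t-jt_0}(\nu_j)-\Phi_{t-jt_0}(\nu_j')\big].
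\]
On $\Omega_l$, the first bracket is controlled by Step 2. By \eqref{eq:diff} and Lemma \ref{lem:flow}, the $j$-th term applied to $f$ is at most $C|(\nu_j-\nu'_j)(g_j)|\mathbf 1_{\Omega_{j-1}}$. Here $g_j$ is determined by $\nu_{j-1}$, and $\|g_j\|\le Ce^{-a(t-jt_0)}\|f\|$. Apply Step 2 conditionally on $\nu_{j-1}$. The $L^k$ norm of this term is at most $CK^{-1/2}e^{-a(t-jt_0)}\|f\|$, and we sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:surv}]
Let $G=\cM_{\alpha'}$. For $s\le K^2$, the result follows from Proposition \ref{prop:conc} and $\xi_s\in\cM_{2\alpha'}$. Otherwise, write $s$ as an integer multiple of some $\ell\in[K^2,2K^2]$. Since $F\in\cM_{2\alpha'}$, Proposition \ref{prop:conc} and Lemma \ref{lem:flow} give, for any fixed $\alpha_1>0$,
\begin{equation}\label{eq:good}
\PP_\nu(Z_u\notin G)\le CK^{-2},\qquad\nu\in\cM_{\alpha_1},\quad K^2/2\le u\le2K^2 .
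\end{equation}
We claim that, for every initial state $\nu$,
\begin{equation}\label{eq:bad}
\PP_\nu(N_\ell>0,\ Z_\ell\notin G)\le1/2 .
\end{equation}

Since $h\to-\infty$ and $\phi$ is continuous and positive, there is $c>0$ such that $c(h+1)\le\lambda\phi$. The drift of $Z_t(\phi)-c\theta_t$ is
\[
(\lambda-\theta_t)Z_t(\phi)-cZ_t(h)+c\theta_t^2\ \ge\ \theta_t\big(c-Z_t(\phi)\big).
\]
Let $S=\inf\{t\ge1:N_t=0\text{ or }Z_t(\phi)\ge c/2\}$. On $[1,S)$, the drift is at least $c/(2K)$. For $t\geq1$, we also have $Z_{S\wedge t}(\phi)\le\max(\|\phi\|\theta_1,\,c/2+\|\phi\|/K)$. Optional stopping and \eqref{eq:down} give
\[
\frac c{2K}\,\E[S\wedge t-1]+c\,\E[\theta_{S\wedge t}]\le\E[Z_{S\wedge t}(\phi)]+c\,\E[\theta_1]\le C .
\]
Thus $\E[S]\le CK$ and $\E[\theta_S]\le C$. For a suitable $\alpha_1$, with probability at least $3/4$ we have $S\le K^2/2$ and $Z_S\in\{0\}\cup\cM_{\alpha_1}$. The strong Markov property and \eqref{eq:good} prove \eqref{eq:bad}.

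Let $u_j=\PP_\mu(Z_{j\ell}\in G)$ and $u'_j=\PP_\mu(N_{j\ell}>0,Z_{j\ell}\notin G)$. Let $\epsilon=CK^{-2}\le1/4$ be the bound \eqref{eq:good} for $\alpha_1=\alpha'$. Then
\[
u_0=1,\qquad u_0'=0,\qquad u_{j+1}\ge(1-\epsilon)u_j,\qquad u'_{j+1}\le u'_j/2+\epsilon u_j .
\]
By induction, $u'_j\le4\epsilon u_j$ for all $j$.
\end{proof}

\section{The tilted semigroup and the positivity of $\sigma$}\label{app:sigma}

\begin{proof}[Proof of Lemma \ref{lem:pert}]
We follow the spectral method of Nagaev and Guivarc'h. Since $v$ is bounded, $z\mapsto\hP_1^z$ is an entire family of operators on bounded complex functions. By \eqref{eq:gap}, $1$ is a simple eigenvalue of $\hP_1$, with projection $\mathsf E_0f=F(f)\phi/\lambda$. The rest of the spectrum lies in a disc of radius smaller than $1$.

A simple isolated eigenvalue and its projection depend analytically on the parameter, and the rest of the spectrum stays separated from it \cite[Chapter VII, \S1.3]{Kato}. So there are analytic $\Lambda(z)$ and $\mathsf E_z$, with $\Lambda(0)=0$, such that for complex $|z|\le z_0$ and integer $t$,
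\[
\hP^z_t=e^{t\Lambda(z)}\big(\mathsf E_z+O(e^{-at})\big).
\]
This gives the stated estimate for integer $t$. It extends to all $t$ because $\|\hP_s^z-\hP_s\|\le C|z|$ for $s\le1$, and $F\hP_s=F$.

Let $Y$ be the stationary Markov process with semigroup $\varphi\mapsto\hP_t(\phi\varphi)/\phi$ and marginal law $\phi F/\lambda$. Let $A_t=\int_0^tv(Y_s)ds$. Then $\E[e^{zA_t}]=F(\hP_t^z\phi)/\lambda$. Hence $t^{-1}\log\E[e^{zA_t}]\to\Lambda(z)$ along the integers, uniformly on a complex neighbourhood of $0$. It follows that
\[
\Lambda'(0)=F(v\phi)/\lambda=0,\qquad\Lambda''(0)=\lim_{t\to\infty}t^{-1}\E[A_t^2]=\sigma^2,
\]
where we used $\E[v(Y_0)v(Y_t)]=F(v\hP_t(v\phi))/\lambda$.

It remains to show that $\sigma>0$. By \eqref{eq:gap}, $|\E_x[v(Y_t)]|\le C\min(1,e^{-at}/\phi(x))$. So $g(x)=\int_0^\infty\E_x[v(Y_t)]dt$ satisfies $|g|\le C(1+\log^+(1/\phi))$. In particular, $g$ is locally bounded and belongs to $L^2(\phi F)$. The process $M_t=g(Y_t)-g(Y_0)+A_t$ is a square integrable martingale with stationary increments, and $M_t-A_t$ is bounded in $L^2$. Hence $\sigma^2=\E[M_1^2]$.

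Suppose that $\sigma=0$. Then $A_t=g(Y_0)-g(Y_t)$ almost surely, for every integer $t$. Since $b$ is bounded and $\phi$ vanishes at infinity, there is a bounded open interval $O$ on which $v\ge\chi/2>0$. We know that $F(O)>0$. By (A.a), small jumps can compensate the drift, so $X$ started in $O$ stays in $O$ up to time $t$ with positive probability. The law of $Y$ on $[0,t]$ is equivalent to that of $X$ started from $F/\lambda$, so $Y$ also stays in $O$ with positive probability. On this event,
\[
\chi t/2\le A_t\le2\sup_O|g|,
\]
which is impossible for large $t$.
\end{proof}

\end{document}
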